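\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{defi}{Definition}[section]
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\E{\mathbb E}
\def\P{\mathbb P}
\def\F{\mathcal F}
\def\th{\theta}
\def\g{\gamma}
\def\one{\mathbf 1}

\title{\textbf{Quasi-Stochastic Approximation with Markovian Innovation}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a Robbins--Monro procedure driven by a simulated, parameter-dependent, geometrically ergodic Markov chain can be run at quasi-Monte Carlo speed. Only the uniform inputs of the simulator are changed. They follow one explicit rule, which watches the trajectory, knows nothing of the model and costs a polylogarithmic number of operations per step. For measurable noise the error is $o(n^{-1/2})$ in probability. Up to logarithmic factors, it is almost surely $O(n^{-1/2-\alpha/s})$ for noise of H\"older regularity $\alpha$ in dimension $s$, and $O(n^{-1})$ for noise with finite variation. Both exponents are optimal, and inputs chosen without looking at the state cannot achieve them. No contraction or coupling of the simulator is assumed. We give applications to controlled finite chains, Euler schemes, the Value-at-Risk, and the Gibbs and Metropolis samplers.
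\end{abstract}

\paragraph{Keywords} \textit{Stochastic approximation, quasi-Monte Carlo, controlled Markov chain, averaging innovation, online vector balancing, Markov chain Monte Carlo, Value-at-Risk.}

\medskip\noindent\emph{2020 AMS Classification:} 62L20; secondary: 65C05, 65C40, 60J05, 11K38.

\section{Introduction}

This paper asks how fast a stochastic approximation procedure can converge when the user may choose the random numbers that feed it. Laruelle and Pag\`es \cite{LP} showed that, in the presence of a pathwise Lyapunov function, convergence depends on the innovations only through the rate at which they average. Their theorem covers two families of simulated innovations. Sequences with low discrepancy average at a rate close to $1/n$, but they only replace \emph{independent} samples. Markov chains are needed whenever the target law cannot be sampled directly, but they average at the Monte Carlo rate $n^{-1/2}$. We show that the speed of the first family can be had with the generality of the second.

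More precisely, we consider the algorithm with Markovian dynamics of \cite{BMP,AMP}, written so as to display its inputs $U_n\in[0,1]^r$:
\begin{equation}\label{algo}
Y_n=\Phi(\th_{n-1},Y_{n-1},U_n),\qquad \th_n=\th_{n-1}-\frac{\g}{n}\,H(\th_{n-1},Y_{n-1},U_n),\qquad n\ge1.
\end{equation}
Here $\th_n\in\R^d$, the state $Y_n$ is $q$-dimensional, and we set $s=q+r$. With i.i.d.\ uniform inputs, $\th_n$ approaches its target $\th^*$ at the rate $n^{-1/2}$. The limiting covariance is governed by a function $g_*$ of $s$ variables, the martingale part of the update at $\th^*$.

We leave (\ref{algo}) as it is. About once every $(\log n)^4$ steps, the input is examined and possibly drawn a second time. Under geometric ergodicity, Lipschitz dependence on $\th$ and mean reversion, this single rule gives:
\begin{itemize}
\item $\sqrt n\,(\th_n-\th^*)\to0$ in probability, with no regularity assumption on $g_*$;
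\item $|\th_n-\th^*|=O\big(n^{-1/2-\alpha/s}(\log n)^{s+7}\big)$ $a.s.$ if $g_*$ is $\alpha$-H\"older in mean square, $\alpha<s/2$;
\item $|\th_n-\th^*|=O\big(n^{-1}(\log n)^{s+7}\big)$ $a.s.$ if $g_*$ has finite variation.
\end{itemize}
The last two statements also use a mild condition on the invariant law (Corollary \ref{rates}). The same rates hold for the ergodic averages of a Markov chain.

Quasi-stochastic approximation goes back to \cite{LPS}. When there is no state variable, rates close to $1/n$ are known for regular problems \cite{LMD}, and faster ones are obtained by filtering and averaging with sinusoidal inputs \cite{LM}. For Markov chains, the usual approach is to use a completely uniformly distributed sequence of inputs. This is consistent under coupling or contraction assumptions \cite{OT,CDO}. Driving sequences reaching the Monte Carlo rate exist for uniformly ergodic chains \cite{DRZ}, and better rates have required much stronger assumptions \cite{Chen,DRZ,Liu}; see the survey \cite{Owen}.

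Rules that look at the state include rotor walks \cite{HP} and true self-avoiding walks \cite{DA}, which are close to $1/n$ on finite state spaces. Self-repellent walks on a finite graph reduce the limiting covariance of stochastic approximation \cite{HDE}. Array-RQMC \cite{LLT,DDPZ} couples many copies of a chain. To our knowledge, no rate better than $n^{-1/2}$ was known for (\ref{algo}) with general parameter-dependent dynamics on a continuous state space.

Our rule borrows from online discrepancy theory. The second draw and the use of Haar functions come from \cite{DFGR} (see also \cite{BJSS}). The linear feedback is that of the self-balancing walk \cite{ALS}, which was applied to numerical integration in \cite{BJ}. These works balance vectors that are independent or fixed in advance; adaptive inputs with smooth isotropic laws are treated in \cite{HRS}. Here the vectors are produced by our own earlier decisions, through an unknown chain whose law moves with $\th_n$. Lemma \ref{bal} deals with this difficulty.

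The results are asymptotic. We have not tried to reduce the logarithmic factors, and the tuning below is chosen for the proof rather than for practice. The rule stores $O(n(\log n)^s)$ numbers. It applies to simulated innovations, not to exogenous data.

\medskip
The rule and the main theorem are stated and proved in Section \ref{S2}. Section \ref{S3} derives the rates for the usual function classes and shows that they are optimal. Section \ref{S4} treats several types of innovations.

\medskip\noindent\textbf{Notations.} $\langle\cdot\,|\,\cdot\rangle$ and $|\cdot|$ are the Euclidean inner product and norm, and $\lambda_k$ is Lebesgue measure on $[0,1]^k$. The letter $C$ denotes deterministic constants that depend only on the model, and $C_\omega$ denotes $a.s.$ finite random ones. The Hellinger distance is defined by $d_H(\mu,\nu)^2=\int(\sqrt{d\mu}-\sqrt{d\nu})^2$. The triangle and Cauchy--Schwarz inequalities give
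\begin{equation}\label{hell}
\|f\|_{L^2(\mu)}\le\|f\|_{L^2(\nu)}+d_H(\mu,\nu)\|f\|_\infty,\qquad
|\mu(f)-\nu(f)|\le d_H(\mu,\nu)\big(\|f\|_{L^2(\mu)}+\|f\|_{L^2(\nu)}\big).
\end{equation}

\section{Design of the procedure and main result}\label{S2}

\subsection{Framework and assumptions}

The state space $E$ is a Borel subset of $[0,1]^q$. A chain on $\R^q$ is brought to this form by applying the logistic function to each coordinate. The maps $\Phi$ and $H$ are Borel, and $(\th_0,Y_0)$ is deterministic. We write
\[
Z_n=(Y_{n-1},U_n),\qquad \F_n=\sigma(U_1,\dots,U_n),\qquad P_\th f(y)=\int f(\Phi(\th,y,u))\,du.
\]
The following conditions are required for all $\th,\th'\in\R^d$ and $y\in E$.

\medskip\noindent
\textbf{(A1)} \emph{Geometric ergodicity.} There are $V:E\to[1,\infty)$, $\rho\in(0,1)$ and invariant laws $\nu_\th$ such that $P_\th V\le\rho V+C$, and $|P_\th^kf(y)-\nu_\th(f)|\le C\rho^kV(y)$ for all $k\ge0$ and $|f|\le V$.

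\smallskip\noindent
\textbf{(A2)} $d_H\big(P_\th(y,\cdot),P_{\th'}(y,\cdot)\big)\le C|\th-\th'|$.

\smallskip\noindent
\textbf{(A3)} $H$ is bounded and $\int|H(\th,y,u)-H(\th',y,u)|\,du\le C|\th-\th'|$.

\medskip
Set $w=1+\log V$ and $\bar H_\th(y)=\int H(\th,y,u)\,du$. The mean function, the solution of the Poisson equation and the noise are
\begin{gather*}
h(\th)=\nu_\th(\bar H_\th),\qquad v_\th=\sum_{k\ge0}\big(P_\th^k\bar H_\th-h(\th)\big),\\
g_\th(y,u)=H(\th,y,u)-\bar H_\th(y)+v_\th(\Phi(\th,y,u))-P_\th v_\th(y).
\end{gather*}
They appear only in the analysis. We also assume:

\medskip\noindent
\textbf{(A4)} $\int\big|v_{\th'}(\Phi(\th,y,u))-v_{\th'}(\Phi(\th',y,u))\big|\,du\le Cw(y)^2|\th-\th'|$.

\smallskip\noindent
\textbf{(A5)} \emph{Mean reversion.} There are $\th^*\in\R^d$ and $\kappa_0>1/\g$ such that $h(\th^*)=0$ and
\[
\langle h(\th)\,|\,\th-\th^*\rangle\ge\kappa_0\,|\th-\th^*|\,\big(|\th-\th^*|\wedge1\big).
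\]

Conditions (A2) and (A4) are void when $\Phi$ does not depend on $\th$. Condition (A3) allows discontinuous $H$, and (A5) concerns only the mean function. We put $g_*=g_{\th^*}$, $\nu_*=\nu_{\th^*}$ and $\pi_*=\nu_*\otimes\lambda_r$. A function $G(y,u)$ is called \emph{centered} if $\int G(y,u)\,du=0$ for every $y$. In particular $g_\th$ is centered.

\subsection{Self-balancing inputs}

Dyadic intervals are half-open, with the point $1$ attached to the last one. Fix $L\ge1$. On $[0,1]$, take the constant $1$ and the Haar functions of the dyadic intervals of length greater than $2^{-L}$, with values $\pm1$ on the two halves. Their tensor products form an orthogonal basis $\mathcal H_L$ of the functions on $[0,1]^s$ that are constant on dyadic cubes of side $2^{-L}$. Define
\[
\Psi_L(y,u)=(L+1)^{-s/2}\big(\chi(y,u)\big)_{\chi\in\mathcal H_L,\ \chi\text{ not constant in }u}.
\]
This vector is centered and has at most $(L+1)^s$ nonzero coordinates. It satisfies $|\Psi_L|\le1$ and takes at most $2^{sL}$ values.

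\emph{Epoch $L$} consists of the times $N<n\le2N$, where $N=2^L$. In this epoch we set
\begin{gather*}
m=L^4,\qquad c=L^6,\qquad \delta=L^2N^{-1/2},\qquad J=\lfloor N/m\rfloor,\\
t_j=N+jm,\qquad D_j=\sum_{N<i\le t_j}\Psi_L(Z_i),\qquad 0\le j\le J.
\end{gather*}
The times $t_1,\dots,t_J$ are the \emph{control times}. The time $t_j$ is \emph{active} if $|\th_{t_i}-\th_N|\le\delta$ for all $i<j$.

\begin{defi}
The \emph{self-balancing inputs} are generated as follows. At an active control time $n=t_j$, draw a uniform $U'$ and compute
\[
\tfrac12+\ell_j(Y_{n-1},U'),\qquad\text{where}\quad \ell_j=c^{-1}\langle D_{j-1}\,|\,\Psi_L\rangle.
\]
With this probability, truncated to $[0,1]$, let $U_n$ be a fresh uniform variable; otherwise let $U_n=U'$. At all other times, $U_n$ is uniform and independent of the past.
\end{defi}

The rule never evaluates $\Phi$ or $H$, and it updates $O((\log n)^s)$ counters per step. The conditional density of $U_n$ given $\F_{n-1}$ is at most $2$. At an active time $t_j$ for which $\|\ell_j\|_\infty\le\frac12$, this density equals $1-\ell_j(Y_{t_j-1},\cdot)$, because $\ell_j$ is centered.

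We measure the regularity of a centered $G\in L^2(\pi_*)$ by
\[
K_L(G)=L^6+\inf_a\Big\{L^5|a|+2^{L/2}\big\|G-\langle a\,|\,\Psi_L\rangle\big\|_{L^2(\pi_*)}\Big\},
\]
summed over the coordinates if $G$ is vector-valued. The centering map $f\mapsto f-\int f\,du$ is an orthogonal projection of $L^2(\pi_*)$. Hence, if $G$ is the centered version of $\widetilde G$, then for every $f=\sum_{\chi\in\mathcal H_L}f_\chi\,\chi$,
\begin{equation}\label{Kbound}
K_L(G)\le L^6+L^5(L+1)^{s/2}\Big(\sum_\chi f_\chi^2\Big)^{1/2}+2^{L/2}\|\widetilde G-f\|_{L^2(\pi_*)}.
\end{equation}
Dyadic step functions are dense in $L^2(\pi_*)$, so in all cases
\begin{equation}\label{Ksmall}
K_L(G)=o(2^{L/2}).
\end{equation}

\subsection{Main result}

\begin{theo}\label{main}
Assume {\rm(A1)--(A5)} and run (\ref{algo}) with self-balancing inputs.

\smallskip\noindent
$(a)$ {\rm Gain over Monte Carlo.} $\th_n\to\th^*$ $a.s.$, and $\sqrt n\,(\th_n-\th^*)\to0$ in probability.

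\smallskip\noindent
$(b)$ {\rm Rate.} If $K_L(g_*)=O(2^{\beta L}L^p)$ for some $\beta\in[0,\frac12)$ and $p\ge6$, then
\[
|\th_n-\th^*|=O\big(n^{\beta-1}(\log n)^{p+3/2}\big)\quad a.s.
\]
\end{theo}

\paragraph{Proof.} Write $e_n=\th_n-\th^*$ and $T_n=\sum_{i=1}^n\big(H(\th_{i-1},Z_i)-h(\th_{i-1})\big)$.

\medskip\noindent\textbf{\emph{First step: reduction to bounded centered terms.}}
We use the Poisson equation as in \cite{BMP}. By (A1), $P_\th^kV\le CV$. The function $x\mapsto(k'+\log x)^{k'}$ is concave on $[1,\infty)$ for every integer $k'\ge1$. By Jensen's inequality, $P_\th^kw^{k'}\le Cw^{k'}$ and $\nu_\th(w^{k'})\le C$, with constants depending on $k'$ but not on $k$.

Let $|f|\le w^{k'}$ with $k'\ge0$, and put $\hat f_\th=\sum_k(P^k_\th f-\nu_\th(f))$. Bound the first $O(w(y))$ terms of the series as above and the others by (A1). This gives $|\hat f_\th|\le Cw^{k'+1}$. By (A2) and (\ref{hell}), $|(P_\th-P_{\th'})f|\le C|\th-\th'|w^{k'}$. It follows that
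\[
|\nu_\th(f)-\nu_{\th'}(f)|=\big|\nu_\th\big((P_\th-P_{\th'})\hat f_{\th'}\big)\big|\le C|\th-\th'|.
\]
Thus $h$ is bounded and Lipschitz. The difference $\Delta=v_\th-v_{\th'}$ satisfies
\[
(I-P_\th)\Delta=\bar H_\th-h(\th)-\bar H_{\th'}+h(\th')+(P_\th-P_{\th'})v_{\th'}=O(w|\th-\th'|),
\]
and $\nu_\th(\Delta)=(\nu_{\th'}-\nu_\th)(v_{\th'})=O(|\th-\th'|)$. Therefore
\begin{equation}\label{vlip}
|v_\th|\le C_1w,\qquad |v_\th-v_{\th'}|\le Cw^2|\th-\th'|.
\end{equation}

Next, $\E V(Y_n)\le\rho\,\E V(Y_{n-1})+C$, except that the right-hand side is doubled at control times. The gaps between control times tend to infinity, so $\sup_n\E V(Y_n)<\infty$. By the Borel--Cantelli lemma,
\begin{equation}\label{Vbound}
a.s.,\quad V(Y_n)\le n^2\ \text{ for all large }n.
\end{equation}

Let $v^L_\th$ be the projection of $v_\th$ on the ball of radius $C_1(1+5L)$. Define $g^L_\th$ like $g_\th$, with $v_\th^L$ in place of $v_\th$, and put $g^L_*=g^L_{\th^*}$. These functions are centered. By (A3), (A4) and (\ref{vlip}),
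\begin{equation}\label{glip}
\|g^L_\th\|_\infty\le CL,\qquad \int|g^L_\th-g^L_{\th'}|(y,u)\,du\le Cw(y)^2|\th-\th'|.
\end{equation}
Since $|v_\th-v^L_\th|\le C_1w\one_{\{V>e^{5L}\}}$, we also have
\begin{equation}\label{trunc}
P_\th|v_\th-v_\th^L|\le CLe^{-5L}V,\qquad \|g_*-g^L_*\|_{L^2(\pi_*)}\le CLe^{-5L/2}.
\end{equation}

The Poisson equation gives
\[
H(\th,y,u)-h(\th)=g_\th(y,u)+v_\th(y)-v_\th(\Phi(\th,y,u)).
\]
Sum this identity along the trajectory. Using (\ref{vlip}), (\ref{Vbound}), (\ref{trunc}) and $|\th_i-\th_{i-1}|\le C/i$, we obtain
\begin{equation}\label{TS}
T_n=S_n+O\big((\log n)^3\big)\quad a.s.,\qquad S_n=\sum_{3\le i\le n}g^{L(i)}_{\th_{i-1}}(Z_i),
\end{equation}
where $L(i)$ is the epoch containing $i$.

\medskip\noindent\textbf{\emph{Second step: from the noise to the error.}} Fix $\kappa\in(1,\g\kappa_0)$.

\begin{lem}\label{det}
On every path for which $T_n=o(n)$,
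\[
n|e_n|\le C_\omega+C|T_n|+Cn^{1-\kappa}\sum_{k<n}k^{\kappa-2}|T_k|.
\]
\end{lem}

\noindent\textbf{Proof of Lemma \ref{det}.} Put $x_n=e_n+\g T_n/n$. Since $h$ is Lipschitz,
\[
x_{n+1}=x_n-\frac{\g}{n+1}\,h(\th^*+x_n)+O\big(|T_n|/n^2\big).
\]
Moreover $|h(\th^*+x)|\le C(|x|\wedge1)$. Expanding the square and using (A5), we get for large $n$
\[
|x_{n+1}|\le|x_n|-\frac\kappa n\,(|x_n|\wedge1)+C|T_n|/n^2.
\]
As $T_n=o(n)$, this forces $x_n\to0$. From then on the inequality is linear, and it remains to iterate it using $\prod_{k<i<n}(1-\kappa/i)\le((k+1)/n)^\kappa$. \hfill$\Box$

\medskip\noindent\textbf{\emph{Third step: balancing within an epoch.}}
Fix an epoch $L$ and write $\Psi=\Psi_L$. Let $j_0$ be the first $j\ge0$ with $|\th_{t_j}-\th_N|>\delta$, or $J$ if there is none. The active times are the $t_j$ with $1\le j\le j_0$. Let $j_*$ be the minimum of $j_0$ and the first $j\ge0$ such that
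\[
V(Y_{t_j})>N^3\qquad\text{or}\qquad\max_z|\langle D_j\,|\,\Psi(z)\rangle|>c/2.
\]
The event $\{j\le j_*\}$ belongs to $\F_{t_{j-1}}$. On this event $t_j$ is active and $\|\ell_j\|_\infty\le\frac12$.

\begin{lem}\label{bal}
There are $L_0$ and $C$ such that the following holds for $L\ge L_0$. Let a parameter $\th^\circ$, a vector $a$ and a bounded centered real function $G$ be chosen $\F_N$-measurably, with $|\th^\circ-\th_N|\le\delta$. Put $\pi=\nu_{\th^\circ}\otimes\lambda_r$ and
\[
\sigma=\|G-\langle a\,|\,\Psi\rangle\|_{L^2(\pi)},\qquad B=L^5\big(|a|+\|G\|_\infty\big)+\sqrt N\,\sigma .
\]
Then, for every $k\le J$ and $x\ge1$,
\[
\P\Big(k\le j_*,\ \Big|\sum_{N<i\le t_k}G(Z_i)\Big|>CB\big(\sqrt x+x/L\big)\ \Big|\ \F_N\Big)\le4e^{-x}.
\]
\end{lem}

\noindent\textbf{Proof of Lemma \ref{bal}.} We condition on $\F_N$ and write $\|\cdot\|$ for the norm of $L^2(\pi)$.

\smallskip\noindent$\rhd$ \emph{The state forgets the past decisions.} Suppose that $j\le j_*$, and continue (\ref{algo}) from time $t_{j-1}$ with i.i.d.\ uniform inputs. We claim that, for $m-1\le l\le2m$, the conditional law $\mu$ of the state after $l$ steps satisfies
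\begin{equation}\label{mix}
d_H(\mu,\nu_{\th^\circ})\le\eta,\qquad\text{where }\eta^2=Cm\delta^2,\quad\text{so that}\quad J\eta^2\le CL^4.
\end{equation}

During these steps the parameter moves by at most $Cm/N\le\delta$, so it stays within $3\delta$ of $\th^\circ$. Given the earlier states, the law of the next state is therefore a mixture of laws $P_\th(y,\cdot)$ with $|\th-\th^\circ|\le3\delta$, where $y$ is the current state. By (A2) and the convexity of $d_H^2$, its squared distance to $P_{\th^\circ}(y,\cdot)$ is at most $C\delta^2$.

The affinity $1-d_H^2/2$ of two path laws is at least the product of the lower bounds for their conditional affinities. Passing to a marginal can only increase it. Hence $d_H\big(\mu,P^l_{\th^\circ}(Y_{t_{j-1}},\cdot)\big)^2\le Cm\delta^2$. Finally, $d_H^2$ is bounded by the total variation norm, so (A1) gives
\[
d_H\big(P^l_{\th^\circ}(Y_{t_{j-1}},\cdot),\nu_{\th^\circ}\big)^2\le C\rho^{m-1}N^3\le m\delta^2
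\]
for large $L$. This proves (\ref{mix}).

\smallskip\noindent$\rhd$ \emph{A backward recursion.} Let $R=G-\langle a\,|\,\Psi\rangle$ and $a_k=a$. For $j=k,\dots,1$, define
\[
\varphi_j=R+\langle a_j\,|\,\Psi\rangle,\qquad a_{j-1}=a_j-c^{-1}\pi(\varphi_j\Psi).
\]
These objects are deterministic, and each $\varphi_j$ is centered. The next computation is the classical one for the least mean squares algorithm \cite{CLW}. Since $|\Psi|\le1$ and $c\ge2$,
\[
|a_{j-1}|^2\le|a_j|^2-\frac2c\,\pi\big((\varphi_j-R)\varphi_j\big)+\frac{\|\varphi_j\|^2}{c^2}
\le|a_j|^2-\frac{\|\varphi_j\|^2}{2c}+\frac{\sigma^2}{c}.
\]
Summing gives $\sum_j\|\varphi_j\|^2\le2c|a|^2+2J\sigma^2$ and $|a_j|^2\le|a|^2+J\sigma^2/c$. With our values of $m$ and $c$, this yields
\begin{equation}\label{phi}
\sum_{j=1}^k\|\varphi_j\|^2\le\frac{CB^2}{L^4},\qquad
\Lambda:=\max_j\|\varphi_j\|_\infty\le\|G\|_\infty+2|a|+\sigma\sqrt{J/c}\le\frac{CB}{L^5}.
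\end{equation}

Put $W_j=\sum_{t_{j-1}<i\le t_j}\varphi_j(Z_i)$. The quantity $\sum_{N<i\le t_j}R(Z_i)+\langle a_j\,|\,D_j\rangle$ vanishes at $j=0$. Its increment from $j-1$ to $j$ is
\[
W_j+\langle a_j-a_{j-1}\,|\,D_{j-1}\rangle=W_j+\pi(\varphi_j\ell_j).
\]
Consequently
\begin{equation}\label{tele}
\sum_{N<i\le t_k}G(Z_i)=\sum_{j=1}^k\big(W_j+\pi(\varphi_j\ell_j)\big).
\end{equation}

\smallskip\noindent$\rhd$ \emph{The feedback cancels the second term.} On $\{j\le j_*\}$, the first $m-1$ inputs after $t_{j-1}$ are uniform, and the last one has density $1-\ell_j$. Let $\mu_j$ be the law of $Y_{t_j-1}$ given $\F_{t_{j-1}}$. As $\varphi_j$ is centered,
\[
\E[W_j\,|\,\F_{t_{j-1}}]=-(\mu_j\otimes\lambda_r)(\varphi_j\ell_j).
\]
By (\ref{hell}), (\ref{mix}) and $\|\ell_j\|_\infty\le\frac12$,
\[
\big|\E[W_j\,|\,\F_{t_{j-1}}]+\pi(\varphi_j\ell_j)\big|\le\eta\|\varphi_j\|+\eta^2\Lambda .
\]
By the Cauchy--Schwarz inequality and (\ref{phi}), the sum of these errors is at most
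\[
\sqrt{J\eta^2}\;CB/L^2+J\eta^2\Lambda\le CB.
\]
So, on $\{k\le j_*\}$, the sum (\ref{tele}) differs by at most $CB$ from $\sum_{j\le k}\xi_j$, where
\[
\xi_j=\one_{\{j\le j_*\}}\big(W_j-\E[W_j\,|\,\F_{t_{j-1}}]\big).
\]

\smallskip\noindent$\rhd$ \emph{Fluctuations.} We have $|\xi_j|\le2m\Lambda\le CB/L$. Let $j\ge2$. Given $\F_{t_{j-2}}$, the next $2m$ inputs have a joint density bounded by $4$. If these inputs were i.i.d.\ uniform, the terms of $W_j$ would be orthogonal. On $\{j-1\le j_*\}$, the state in each term would then satisfy (\ref{mix}). Using (\ref{hell}), we get
\[
\E[\xi_j^2\,|\,\F_{t_{j-2}}]\le\one_{\{j-1\le j_*\}}\,\E[W_j^2\,|\,\F_{t_{j-2}}]\le4m\big(\|\varphi_j\|+\eta\Lambda\big)^2.
\]
By (\ref{mix}) and (\ref{phi}), these bounds add up to at most $CB^2$.

The $\xi_j$ with $j\ge2$ of a given parity are martingale differences for the corresponding subsequence of $(\F_{t_j})$. Freedman's inequality \cite{Fre} states that a martingale started at $0$, with increments bounded by $b$ and total conditional variance at most $v$, exceeds $\sqrt{2vx}+2bx/3$ in absolute value with probability at most $2e^{-x}$. Apply it to the two parities and bound $\xi_1$ directly. \hfill$\Box$

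\medskip\noindent\textbf{\emph{Fourth step: the rule eventually stays active.}}
Let $a$ be any value of $\Psi$. Apply Lemma \ref{bal} with $\th^\circ=\th_N$, $G=\langle a\,|\,\Psi\rangle$ and $x=(s+2)L$. Then $\sigma=0$ and $B\le2L^5$, so the threshold is $O(L^{11/2})$. This is less than $c/2$ for large $L$. There are at most $2^{(s+1)L}$ pairs $(a,k)$. The Borel--Cantelli lemma and (\ref{Vbound}) therefore show that
\begin{equation}\label{jj}
a.s.,\quad j_*=j_0\ \text{ in all late epochs}.
\end{equation}

For $n$ in epoch $L$, write
\[
S_n-S_N=\sum_{N<i\le n\wedge t_{j_*}}g^L_{\th_N}(Z_i)
+\sum_{N<i\le n}\Big(g^L_{\th_{i-1}}(Z_i)-\one_{\{i\le t_{j_*}\}}\,g^L_{\th_N}(Z_i)\Big).
\]
To each coordinate of the first sum, apply Lemma \ref{bal} with $\th^\circ=\th_N$, $a=0$ and $x=2L$. Here $B\le CL\sqrt N$, and an incomplete block contributes $O(mL)$. So this sum is $a.s.$ $O(L^{3/2}\sqrt N)$, uniformly over the epoch.

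The terms of the second sum are $O(L)$. By the Azuma--Hoeffding inequality and the Borel--Cantelli lemma, its martingale part is also $a.s.$ $O(L^{3/2}\sqrt N)$. Its conditional means vanish except at active times. By (\ref{glip}), (\ref{Vbound}) and (\ref{jj}), each of them is then $O(L^2\delta)$. Their total is $O(JL^2\delta)=O(\sqrt N)$.

Summing over the epochs gives $S_n=O(\sqrt n(\log n)^{3/2})$. By (\ref{TS}) and Lemma \ref{det},
\begin{equation}\label{apriori}
|e_n|=O\big(n^{-1/2}(\log n)^{3/2}\big)\quad a.s.
\end{equation}
In particular $\th_n\to\th^*$. This bound is also $o(\delta)$. Hence, $a.s.$, in all late epochs,
\begin{equation}\label{late}
j_*=j_0=J\qquad\text{and}\qquad|\th_N-\th^*|\le\delta.
\end{equation}

\medskip\noindent\textbf{\emph{Fifth step: conclusion.}}
Write $S_n=S^*_n+S'_n$, where $S^*_n=\sum_{3\le i\le n}g_*^{L(i)}(Z_i)$. Set $K_L=K_L(g_*)$ and
\[
X_{L,k}=\one_{\{k\le j_*,\ |\th_N-\th^*|\le\delta\}}\sum_{N<i\le t_k}g^L_*(Z_i).
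\]
Apply Lemma \ref{bal} to each coordinate, with $\th^\circ=\th^*$ and a nearly optimal $a$. By (\ref{glip}) and (\ref{trunc}), $B\le CK_L$. Integrating the tail bound gives $\E|X_{L,k}|\le CK_L$. Taking $x=2L$ gives $\max_k|X_{L,k}|=O(\sqrt L\,K_L)$ $a.s.$ Incomplete blocks contribute $O(L^5)$. In view of (\ref{late}), there are random variables $\zeta_n\ge0$ such that
\begin{equation}\label{Sstar}
|S_n^*|\le C_\omega+\zeta_n,\qquad \E\,\zeta_n\le C\sum_{L\le L(n)}K_L,\qquad \zeta_n\le C_\omega\sum_{L\le L(n)}\sqrt L\,K_L.
\end{equation}

We turn to $S'_n$. By (\ref{glip}) and (\ref{Vbound}), its $i$-th term has conditional variance at most $C_\omega(\log i)^3|e_{i-1}|$. Its conditional mean is zero, except at control times, where it is at most $C_\omega(\log i)^2|e_{i-1}|$. By the strong law, a square integrable martingale $M$ is $a.s.$ $O((1+\langle M\rangle_n)^{3/5})$. Thus
\begin{equation}\label{Sprime}
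|S'_n|\le C_\omega\Big[1+\sum_{\substack{i\le n\\ i\text{ control time}}}(\log i)^2|e_{i-1}|+\Big((\log n)^3\sum_{i\le n}|e_{i-1}|\Big)^{3/5}\Big].
\end{equation}
Recall that epoch $L$ has at most $2^L/L^4$ control times.

\smallskip\noindent$(a)$ Inserting (\ref{apriori}) in (\ref{Sprime}) gives $S'_n=O(\sqrt{n/\log n})$ $a.s.$ By (\ref{Ksmall}) and (\ref{Sstar}), $\E\,\zeta_n=o(\sqrt n)$. Lemma \ref{det} then bounds $\sqrt n|e_n|$ by a term which tends to $0$ $a.s.$, plus
\[
Cn^{-1/2}\zeta_n+Cn^{1/2-\kappa}\sum_{k<n}k^{\kappa-2}\zeta_k.
\]
The expectation of this last expression tends to $0$.

\smallskip\noindent$(b)$ Let $A_n=n^\beta(\log n)^{p+3/2}$. By (\ref{Sstar}), $S^*_n=O(A_n)$ $a.s.$ Put
\[
Q_n=1\vee\max_{2\le k\le n}\frac{k|e_k|}{A_k}.
\]
The sum over control times in (\ref{Sprime}) is
\[
O\Big(Q_n\sum_{L\le L(n)}L^{-2}A_{2^L}\Big)=O(Q_nA_n/\log n).
\]
The last term of (\ref{Sprime}) is $O\big(Q_n(A_n(\log n)^4)^{3/5}\big)$. This is $o(A_n)Q_n$, because $p+3/2>6$. Hence $|T_n|\le C_\omega A_n+o(A_n)Q_n$.

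Since $\kappa>1$ and the sequences $A_n$ and $Q_n$ are nondecreasing, Lemma \ref{det} gives
\[
n|e_n|/A_n\le C_\omega+Q_n/2
\]
for all large $n$. So $(Q_n)$ is bounded, which is the claim. \hfill$\Box$

\subsection{The case of ergodic averages}

Suppose that $\Phi$ does not depend on $\th$ and that $H\equiv0$. We then simply simulate a Markov chain, with kernel $P$ and invariant law $\nu$. For a bounded Borel function $f$, put $\hat f=\sum_k(P^kf-\nu(f))$ and $g_f(y,u)=\hat f(\Phi(y,u))-P\hat f(y)$.

\begin{theo}\label{avg}
Assume {\rm(A1)} and use self-balancing inputs. For every bounded Borel $f$,
\[
\sqrt n\,\Big(\frac1n\sum_{k<n}f(Y_k)-\nu(f)\Big)\longrightarrow0\quad\text{in probability}.
\]
If $K_L(g_f)=O(2^{\beta L}L^p)$ with $\beta\in[0,\frac12)$ and $p\ge6$, the error of the average is $a.s.$ $O(n^{\beta-1}(\log n)^{p+3/2})$.
\end{theo}

\paragraph{Proof.} Take $\th^*=\th_0$ and truncate $\hat f$ as in the first step. Then
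\[
\sum_{k<n}(f(Y_k)-\nu(f))=\sum_{3\le i\le n}g_f^{L(i)}(Z_i)+O(\log n)\quad a.s.
\]
Lemma \ref{bal} and (\ref{jj}) do not use (A5). The parameter is constant, so $j_0=J$ and (\ref{late}) holds. Thus (\ref{Sstar}) applies to this sum, and it gives both claims. \hfill$\Box$

\medskip
This provides Markov innovations whose $a.s.$ averaging rate, in the sense of \cite{LP}, is that of quasi-random numbers. The same trajectory serves for every $f$.

\section{Rates on standard classes and their optimality}\label{S3}

\subsection{H\"older functions and functions with finite variation}

Let $E_kf$ be the average of $f$ on the dyadic cubes of side $2^{-k}$. We say that $f$ is \emph{$\alpha$-H\"older in mean square} if $\|f-E_kf\|_{L^2(\lambda_s)}=O(2^{-\alpha k})$. This holds for $\alpha$-H\"older functions, $\alpha\le1$. It holds with $\alpha=\frac12$ for bounded functions that are Lipschitz on both sides of a Lipschitz graph, since the graph meets $O(2^{k(s-1)})$ cubes.

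We say that $f$ has \emph{finite variation} if $f(z)=\mu(\{t\in[0,1]^s:t\ge z\})$ for a finite signed measure $\mu$, and we write ${\rm Var}(f)=|\mu|([0,1]^s)$. Functions of class $\mathcal C^s$ on the closed cube have this property.

\begin{prop}\label{classes}
Let $G$ be the centered version of a function $\widetilde G\in L^2(\pi_*)$.

\smallskip\noindent$(a)$ Suppose that $\nu_*$ has a bounded density and that $\widetilde G$ is $\alpha$-H\"older in mean square, $0<\alpha<s/2$. Then $K_L(G)=O\big(L^{s+5}2^{L(1/2-\alpha/s)}\big)$.

\smallskip\noindent$(b)$ Suppose that the one-dimensional marginals of $\nu_*$ have bounded densities. Then, for every $f$ with finite variation,
\[
K_L(G)\le L^6+CL^{s+5}\,{\rm Var}(f)+2^{L/2}\|\widetilde G-f\|_{L^2(\pi_*)}.
\]

\noindent$(c)$ Suppose that $E$ is finite and that each $\widetilde G(y,\cdot)$ has finite variation. Then $K_L(G)=O(L^{s+5})$.
\end{prop}

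\paragraph{Proof.} $(a)$ Use (\ref{Kbound}) with $f=E_k\widetilde G$ and $k=\lfloor L/s\rfloor$. The elements of $\mathcal H_{l+1}\setminus\mathcal H_l$ have supports of volume at least $2^{-ls}$. Their contribution to $\sum f_\chi^2$ is therefore at most
\[
2^{ls}\|E_{l+1}\widetilde G-E_l\widetilde G\|^2_{L^2(\lambda_s)}=O(2^{l(s-2\alpha)}).
\]
So $\sum f_\chi^2=O(2^{L(1-2\alpha/s)})$, while $\|\widetilde G-f\|_{L^2(\pi_*)}=O(2^{-\alpha L/s})$.

\smallskip\noindent$(b)$ The function $f$ is a mixture of indicators of boxes $[0,t]$. Replace each box by the union of the dyadic cubes of side $2^{-L}$ that meet it. This changes its indicator by $O(2^{-L/2})$ in $L^2(\pi_*)$. The new indicator is a product of indicators of intervals. Each factor has at most $L+1$ nonzero Haar coefficients, all of modulus at most $1$. The coefficients of the product thus have Euclidean norm at most $(L+1)^{s/2}$. Integrate against $\mu$ and use (\ref{Kbound}).

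\smallskip\noindent$(c)$ Separate the points of $E$ by fixed dyadic cubes, and apply the argument of $(b)$ in the variable $u$ only. \hfill$\Box$

\begin{cor}\label{rates}
Assume {\rm(A1)--(A5)} and use self-balancing inputs. If the coordinates of $g_*$ satisfy the assumptions of Proposition \ref{classes}$(a)$, then
\[
|\th_n-\th^*|=O\big(n^{-1/2-\alpha/s}(\log n)^{s+7}\big)\quad a.s.
\]
If they have finite variation and $\nu_*$ is as in $(b)$, or if they are as in $(c)$, then
\[
|\th_n-\th^*|=O\big(n^{-1}(\log n)^{s+7}\big)\quad a.s.
\]
\end{cor}

\subsection{Optimality}

$\rhd$ \textbf{The exponent $1$.} One step of (\ref{algo}) has size $\g|H|/n$. If $|H|$ is bounded away from $0$, no choice of inputs can make $\th_n-\th^*=o(1/n)$.

\medskip\noindent$\rhd$ \textbf{The exponent $\frac12+\frac\alpha s$.} Let $\tau(\th)$ be the truncation of $\th\in\R$ to $[-2,2]$. For $q\le r$, consider
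\[
\Phi(y,u)=(u^1,\dots,u^q),\qquad H(\th,y,u)=\tau(\th)-f(y,u),\qquad\g=2.
\]
Here $f$ is $\alpha$-H\"older on $[0,1]^s$, with $|f|\le1$, $\alpha\le1$ and $\alpha<s/2$. Conditions (A1)--(A5) hold with $V=1$ and $\th^*=\int f$, and $g_*$ is $\alpha$-H\"older. The procedure uses $n$ values of $f$ in $n$ steps. The following is a version of Bakhvalov's lower bound \cite{Bak}.

\begin{prop}
Consider any randomized procedure which computes $\th_n$ from $n$ adaptively chosen values of $f$. There is an $f$ as above for which, with positive probability,
\[
\limsup_n\ n^{1/2+\alpha/s}(\log n)^2\,\Big|\th_n-\int f\Big|>0.
\]
\end{prop}

\paragraph{Proof.} Let $f=\sum_{k\ge1}k^{-2}2^{-\alpha k}\sum_Q\epsilon_Qb_Q$, where $Q$ runs over the dyadic cubes of side $2^{-k}$. The $\epsilon_Q$ are independent uniform signs. The $b_Q$ are rescaled copies of a small smooth nonnegative bump supported inside the unit cube. Every such $f$ is admissible.

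Choose the least $k$ with $2^{ks}\ge2n$. Condition on the randomness of the procedure, on the signs of the other levels, and on the signs of the cubes of level $k$ visited up to time $n$. At least $2^{ks}/2$ signs remain independent and uniform. They contribute to $\int f$ a random walk with steps of order $k^{-2}2^{-\alpha k-ks}$. For large $n$, the error therefore exceeds a fixed multiple of $k^{-2}2^{-\alpha k-ks/2}$ with probability at least $\frac12$. So it does infinitely often with probability at least $\frac12$. Fubini's theorem provides $f$. \hfill$\Box$

\medskip\noindent$\rhd$ \textbf{The inputs must look at the state.} On $E=[0,1)$, take
\[
\Phi(y,u)=2y+u\bmod1,\qquad H(\th,y,u)=\tau(\th)-\cos(2\pi y),\qquad\g=2,\qquad\th_0=0.
\]
Here $P(y,\cdot)=\lambda_1$, $\th^*=0$ and $g_*(y,u)=-\cos(2\pi(2y+u))$. By Corollary \ref{rates}, self-balancing inputs give $\th_n=O((\log n)^9/n)$ $a.s.$, for every $Y_0$.

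\begin{prop}
In this model, let $Y_0$ be uniform. For every sequence $(U_n)$ independent of $Y_0$, deterministic or random, $\sqrt n\,\th_n$ converges in distribution to $\mathcal N(0,2/3)$.
\end{prop}

\paragraph{Proof.} The iterates stay in $[-2,2]$, so $n(n-1)\th_n=2\sum_{k<n}k\cos(2\pi Y_k)$. Given the inputs, $Y_k=2^kY_0+c_k\bmod1$ for some constants $c_k$. The theorem of Salem and Zygmund \cite{SZ} states that $s_n^{-1}\sum_{k\le n}r_k\cos(2\pi(2^kY_0+c_k))$ converges in distribution to $\mathcal N(0,1)$ if $s_n^2=\frac12\sum_{k\le n}r_k^2\to\infty$ and $r_n=o(s_n)$. Take $r_k=k$. \hfill$\Box$

\medskip
In this example, every sequence with low discrepancy and every completely uniformly distributed sequence behaves asymptotically like i.i.d.\ inputs.

\section{Applications to different types of innovations}\label{S4}

In all the examples the inputs are self-balancing. Whenever a parameter is updated, (A5) is in force.

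\subsection{Independent innovations}

If $q=0$, there is no state and $g_*=H(\th^*,\cdot)$. Only (A3) and (A5) have to be checked. If $H(\th^*,\cdot)$ is Lipschitz and $r\ge3$, the error is $O(n^{-1/2-1/r}(\log n)^{r+7})$. For comparison, the averaging rate used in \cite{LP} for Lipschitz functions is $n^{-1/r}\log n$, which is worse than Monte Carlo in these dimensions.

\subsection{Controlled finite chains}

Let $E$ be finite. Suppose that each $P_\th(y,y')$ is Lipschitz in $\th$, and is either identically zero or bounded below by a positive constant. Suppose also that the positive entries form an irreducible aperiodic graph. Simulate the transitions by inversion, and let $H=F(\th,y,\Phi(\th,y,u))$ with $F$ bounded and Lipschitz in $\th$.

Doeblin's theorem gives (A1) with $V=1$, and (A2) is clear. The set of $u$ on which $\Phi(\th,y,u)\ne\Phi(\th',y,u)$ has measure $O(|\th-\th'|)$, which gives (A3) and (A4). Each $g_*(y,\cdot)$ is a step function. With $q=r=1$, we obtain $|\th_n-\th^*|=O((\log n)^9/n)$ $a.s.$

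\subsection{Euler schemes and the Value-at-Risk}

On $\R^q$, let
\[
Y_n=b(\th_{n-1},Y_{n-1})+\varsigma\,\Xi_n,\qquad\varsigma>0,
\]
where $\Xi_n$ is obtained from $U_n$ by applying the Gaussian quantile function to each coordinate. Thus $s=2q$. Let $H=F(\th,y)$ be bounded. Assume that $|b(\th,y)|\le\rho_0|y|+C$ with $\rho_0<1$. Assume also that $b$ and $F$ are uniformly Lipschitz in $\th$, and that their derivatives in $y$ of orders $1$ to $s$ are continuous and uniformly bounded.

This includes the Euler scheme, with a constant step less than $1$, of $dY_t=(-Y_t+\phi(\th,Y_t))dt+\varsigma' dW_t$, where $\phi$ is bounded with bounded derivatives. Such a chain may have several wells and need not contract.

\begin{prop}\label{euler}
In this model, $|\th_n-\th^*|=O\big((\log n)^{4q+8}/n\big)$ $a.s.$
\end{prop}

\paragraph{Proof.} The function $V(y)=e^{|y|}$ satisfies the drift inequality, and the kernels are uniformly minorized on balls. Harris' theorem \cite{HM} gives (A1), with $w=1+|y|$. Condition (A2) holds for Gaussian laws with a common covariance, and (A3) is immediate.

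We have $v_\th=F(\th,\cdot)-h(\th)+P_\th v_\th$, and $P_\th v_\th$ is a Gaussian convolution of $v_\th$ composed with $b$. Since $|v_\th|\le Cw$, all the derivatives of $v_\th$ up to order $s$ are $O(w)$. This gives (A4). It also shows that the derivatives of $g_*$ in $(y,\Xi)$, up to order $s$, are $O(1+|y|+|\Xi|)$.

Let $f_L$ be $g_*$ with each coordinate of $(y,\Xi)$ truncated to $[-2L,2L]$. Variation is unchanged by increasing changes of coordinates, so ${\rm Var}(f_L)=O(L^{s+1})$. Since $\nu_*(V)<\infty$, we have $\|g_*-f_L\|_{L^2(\pi_*)}=O(Le^{-L})$.

By invariance, the marginal densities of $\nu_*$ at $z\in\R$ are at most $C\int e^{-|z|+|b(\th^*,y)|}\nu_*(dy)\le Ce^{-|z|}$. They are therefore bounded after the logistic change of variables. Proposition \ref{classes}$(b)$ gives $K_L(g_*)=O(L^{2s+6})$, and Theorem \ref{main}$(b)$ applies. \hfill$\Box$

\medskip\noindent$\rhd$ \textbf{Value-at-Risk.} Let $q=1$, and let $b$ be monotone and independent of $\th$, as in a discretized Vasicek model. The quantile $\th^*$ of level $\alpha_0\in(0,1)$ of the stationary law is computed with
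\[
H=\one_{\{b(y)+\varsigma\Xi\le\th\}}-\alpha_0.
\]
Condition (A3) holds. The stationary density is continuous and positive, so (A5) holds for large $\g$.

The function $g_*$ is the sum of two terms. The first is $v_{\th^*}\circ\Phi-Pv_{\th^*}$. It is handled as in Proposition \ref{euler}, since $\bar H_{\th^*}$ has bounded derivatives. The second is the centered indicator of the region under a monotone curve of the unit square. This indicator is $\frac12$-H\"older in mean square. As $K_L$ is subadditive, we get $|\th_n-\th^*|=O(n^{-3/4}(\log n)^9)$ $a.s.$

\subsection{Markov chain Monte Carlo}

Let $\nu$ have a density $\varpi$ on $[0,1]^q$ which is bounded below by a positive constant. The two samplers below satisfy Doeblin's condition, so Theorem \ref{avg} applies with $V=1$.

\medskip\noindent$\rhd$ \textbf{Gibbs sampler.} Let $\varpi$ and $f$ be smooth on the closed cube, and use the systematic scan with inversion, so that $r=q$. The map $\Phi$ and the transition density are smooth. Hence $\hat f=f-\nu(f)+P\hat f$ is smooth, and so is $g_f$. The error of the ergodic average is $a.s.$ $O((\log n)^{2q+7}/n)$. No contraction is needed.

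\medskip\noindent$\rhd$ \textbf{Metropolis sampler.} Let $\varpi$ and $f$ be Lipschitz. Write $u=(u',u^0)$, so that $r=q+1$. The uniform proposal $u'$ is accepted if $u^0\le A(y,u')$, where $A(y,z)=1\wedge(\varpi(z)/\varpi(y))$. The Poisson equation reads
\[
\hat f(y)\int A(y,z)\,dz=f(y)-\nu(f)+\int A(y,z)\hat f(z)\,dz,
\]
so $\hat f$ is Lipschitz. Thus $g_f$ is Lipschitz on both sides of the graph $u^0=A(y,u')$. Despite the acceptance step, the error is $a.s.$
\[
O\big(n^{-\frac12-\frac1{4q+2}}(\log n)^{2q+8}\big).
\]

\end{document}
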